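\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{\mathbf E}\nolimits}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\Var}{\mathop{\mathbf{Var}}\nolimits}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\wick}[1]{{:}#1{:}}

\title{The Sample--Degree Tradeoff of PTF Tests\\ for Non-Gaussian Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

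\begin{document}
\maketitle

\begin{abstract}
A polynomial threshold function (PTF) test reports the sign of one low-degree polynomial of the whole sample. Diakonikolas, Kane, Liu and Pittas showed that such tests need roughly $d^{m/4}$ samples for Non-Gaussian Component Analysis in $d$ dimensions, when the hidden component matches $m$ Gaussian moments. They asked whether an assumption such as bounded chi-square divergence leads to a larger bound.

We show that it doubles the exponent, and we determine the dependence on the degree as well. For every fixed subexponential component whose first unmatched moment has order $m+1\ge3$, the sample complexity of degree-$k$ PTF tests is
\[
\Theta\big(d^{(m+1)/2}/k^{(m-1)/2}\big)
\]
for $2(m+1)\le k\le d^{c}$, where $c>0$ is an absolute constant. For arbitrary components, we show that a PTF test can be simulated by a test that knows the hidden direction but observes it through large Gaussian noise. This strengthens the known worst-case bound. The main tool is a divergence inequality in a norm adapted to the test polynomial, which we apply along the spanning trees of a cluster expansion.
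\end{abstract}

\section{Introduction}

For many statistical problems, all known efficient algorithms use far more samples than are information-theoretically necessary. Evidence that such a gap is real usually takes the form of a lower bound in a restricted model. One popular model is that of low-degree polynomials \cite{Hop18,KWB19}. Its lower bounds say that no polynomial separates the two hypotheses in mean, relative to its standard deviation. They do not say that thresholding a polynomial fails, since a polynomial can have an informative sign and a huge variance. This paper is about the stronger conclusion.

\paragraph{Non-Gaussian Component Analysis}
We study the following problem, abbreviated NGCA. Many lower bounds in robust statistics and mixture learning are derived from it \cite{DKS17}.

\begin{problem}[NGCA]\label{prob:ngca}
Let $A$ be a distribution on $\R$. We observe an $n\times d$ matrix whose rows are the samples.
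\begin{itemize}
\item Under the null, it is a matrix $X$ of independent $\cN(0,1)$ entries.
\item Under the alternative, it is $Y=X(I-vv^\top)+\xi v^\top$, where $v$ is uniform on the unit sphere of $\R^d$, $\xi\sim A^{\otimes n}$, and $X,v,\xi$ are independent.
\end{itemize}
\end{problem}

We say that $A$ \emph{matches $m$ moments} if its moments of orders $1,\dots,m$ exist and equal those of $\cN(0,1)$. We write $\chi^2(A)$ for its chi-square divergence from $\cN(0,1)$.

\paragraph{Polynomial Threshold Function Tests}
A degree-$k$ PTF test accepts when $p\ge0$, where $p:\R^{n\times d}\to\R$ is any polynomial of degree at most $k$. Its advantage is
\[
\Adv(p)=\big|\Pr[p(Y)\ge0]-\Pr[p(X)\ge0]\big| .
\]
Diakonikolas, Kane, Liu and Pittas \cite[Theorem 1.6]{DKLP25} proved the first lower bound for these tests. If $A$ matches an even number $m$ of moments, $k,m<d^{c/C}$ and $n<d^{(1/4-c)m}$, then $\Adv(p)\le0.11$. They also gave a heavy-tailed $A$ for which $\tilde O(d^{m/4})$ samples suffice \cite[Theorem C.1]{DKLP25}.

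When $\chi^2(A)$ is bounded, the statistical query and low-degree lower bounds are about $d^{(m+1)/2}$ \cite{DKS17,BBH21}. The authors of \cite{DKLP25} asked whether the PTF bound also improves in that case. Wan et al.\ \cite{Wan26} recently made the constants explicit, with $k,m\le d^{c/8}$, and covered odd $m$ under a chi-square assumption. Their bound remains $d^{(1/4-c)m}$, and they explain why the mollifier analysis used in both papers stops there.

\subsection{Our Results}

Our main theorem has the optimal power of both the dimension and the degree.

\begin{theorem}[Main Result]\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $m\ge2$ and $R\ge1$, and let $A$ match $m$ moments and satisfy $\E_{x\sim A}e^{|x|/R}\le2$. Let $\eps\in(0,1/2)$, and suppose that $kR/\eps\le d^{c}$ and
\[
n\le\frac{\eps^{C}}{(CmR^2)^{m+1}}\cdot\frac{d^{(m+1)/2}}{k^{(m-1)/2}} .
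\]
Then $\Adv(p)\le\eps$ for every polynomial $p$ of degree at most $k$.
\end{theorem}

The component need not have a density. If $\chi^2(A)<\infty$, the tail condition holds with $R=O(\sqrt{\log(2+\chi^2(A))})$. Indeed, Cauchy--Schwarz gives $\E_Ae^{t|x|}\le\sqrt{2(1+\chi^2(A))}\,e^{t^2}$; take $t^2=\log(2+\chi^2(A))$ and apply Jensen's inequality. So Theorem~\ref{thm:main} answers the question of \cite{DKLP25}. It is tight for every fixed component, by a second-moment calculation.

\begin{theorem}[Matching Test]\label{thm:upper}
Let $m\ge1$. Suppose that $A$ matches $m$ but not $m+1$ moments, and has a finite moment of order $2m+2$. There is a constant $C_A$ such that, whenever $2(m+1)\le k\le\sqrt d$ and $n\ge C_A\,d^{(m+1)/2}/k^{(m-1)/2}$, some polynomial $p$ of degree at most $k$ has $\Adv(p)\ge0.9$.
\end{theorem}

The heavy-tailed example of \cite{DKLP25} shows that Theorem~\ref{thm:main} needs some tail condition. Our third theorem needs none.

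\begin{theorem}[Arbitrary Components]\label{thm:general}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1/2)$ and $\sigma=\sqrt{d/k^5}\,(\eps/\log 3k)^{C}$. For every $A$ and every $p$ of degree at most $k$,
\[
\Adv(p)\le\eps+\TV\big((A*\cN(0,\sigma))^{\otimes n},\ \cN(0,1+\sigma)^{\otimes n}\big).
\]
In particular, if $A$ matches $m$ moments, then
\begin{enumerate}
\item[(a)] $\Adv(p)\le\eps+n\sigma^{-m/2}$ when $m\ge2$ is even;
\item[(b)] $\Adv(p)\le\eps+\sqrt{n\,\chi^2(A)\,\sigma^{-(m+1)}}$ for every $m\ge0$.
\end{enumerate}
\end{theorem}

Part (a) gives a lower bound of $(d/\tilde O(k^5))^{m/4}$ samples. For large $d$, it extends the bound $d^{(1/4-c)m}$ to all $k\le d^{\alpha}$ with $\alpha<4c/5$. It also removes the upper limit on $m$ and allows an arbitrarily small advantage.

\paragraph{Application to Other Statistical Tasks}
Theorem~\ref{thm:main} applies to any reduction from NGCA whose component has subexponential tails. For example, the hard instance of \cite{DKS17} for Gaussian mixtures takes $A$ to be a mixture of $\ell$ Gaussians matching $2\ell-1$ moments. For each such fixed $A$ with $\ell\ge2$, we obtain $\Omega(d^{\ell}/k^{\ell-1})$ samples, where \cite{DKLP25} gives about $d^{\ell/2}$.

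\paragraph{Comparison with Existing Lower Bounds}
The shape of the tradeoff is familiar from tensor PCA \cite{KWB19,WEM19}, and low-degree bounds for NGCA appear in \cite{DH24}. The new point is that it holds for the \emph{sign} of an arbitrary polynomial. Other recent results about thresholds treat different problems and restricted statistics: symmetric polynomials and fixed subgraph counts in \cite{HKK26}, and symmetric PTFs on random regular graphs in \cite{Yu26}.

\paragraph{Future Directions}
We expect the tradeoff to persist for $k$ up to order $d$, but we prove it only for $k\le d^c$, and our $c$ is small. We do not expect our coupling to work beyond $k\approx\sqrt d$, where resampling one direction can already change the sign of $p$. We also do not claim that the power $k^5$ in Theorem~\ref{thm:general} is optimal.

\subsection{Technical Overview}

The arguments of \cite{DKLP25,Wan26} replace one sample at a time and add up $n$ errors. We replace all samples at once, using the coupling of $X$ and $Y$ in Problem~\ref{prob:ngca}. We construct a polynomial $P$ such that $p(Y)$ usually has the same sign as $P(X)$. We then show that $P(X)$ and $p(X)$ are positive with almost the same probability.

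\paragraph{A Norm Adapted to the Polynomial}
The typical value of a polynomial can be smaller than its $L^2$ norm by a factor $k^{\Omega(k)}$, so we must measure errors relative to $|P(X)|$. As in \cite{DKLP25}, we use an idea of Kane \cite{Kan11} and Kelley and Meka \cite{KM22}: at a typical point, each derivative costs at most a factor $\Lambda=\mathrm{poly}(k)$. Paying $\Lambda$ for every derivative would lose $k^{\Theta(m)}$ in the sample bound. Lemma~\ref{lem:div} shows that derivatives which are \emph{summed} against an existing index cost only the square root of the number of summands, up to a lower-order term. The main term has no factor $\Lambda$.

\paragraph{Spanning Trees}
Changing the law of $\xi$ from Gaussian to $A$ acts on polynomials as a differential operator. Wick's formula in the direction $v$ expands this operator into graphs, with one vertex for each cumulant of $A$. We apply the derivatives along a spanning tree of each connected component, in the spirit of tree bounds for cluster expansions \cite{Pen67}. Only the root pays $\Lambda$. With $r=m+1$, the connected graphs with $\ell$ vertices of degree $r$ contribute about
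\[
\Lambda\,\big(C_r\,n\,\ell^{r/2-1}/d^{r/2}\big)^{\ell/2},\qquad \ell\le k .
\]
This is where the threshold $n\approx d^{r/2}/k^{r/2-1}$ comes from.

\paragraph{Small Components}
For graphs of bounded size, the single factor $\Lambda$ is still too much. We collect them into an operator $\cK$ and set $P=e^{\cK}p$. Connectivity forces $\cK$ to obey the product rule approximately. Hence we can move $\cK$ through a smoothed sign function and then remove it by Gaussian integration by parts.

\paragraph{Arbitrary Components}
Theorem~\ref{thm:general} has a separate and shorter proof. Take all derivatives of $p$ along $v$, suitably scaled. This vector can be estimated to small relative error from a very noisy copy of $\xi$, at \emph{every} point. Under the null, its direction reveals the sign of $p$. The last step uses the random-direction estimate and the one-sided comparison of \cite{DKLP25}.

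\section{Notation}\label{sec:notation}

\subsection{Basic Notation}
The letter $C$ and the notation $O(\cdot)$ stand for absolute constants. Functions may take values in any finite-dimensional Euclidean space, and $\|\cdot\|$ is the Euclidean (Frobenius) norm. Unless another measure is named, $L^2$ refers to the standard Gaussian measure. We assume throughout that $p\ne0$.

\subsection{Tensor Notation}
We use standard facts about Wick products \cite{Jan97}. Let $Z\sim\cN(0,I_d)$. The tensor $\E Z^{\otimes h}$ is the sum, over the perfect matchings of $[h]$, of the $0/1$ tensor that equates matched indices. For even $h\le d$,
\begin{equation}\label{eq:moment}
\|\E Z^{\otimes h}\|^2=(h-1)!!\;d(d+2)\cdots(d+h-2)\le(hd)^{h/2}.
\end{equation}
The Wick power $\wick{Z^{\otimes u}}$ satisfies $\E\|\langle T,\wick{Z^{\otimes u}}\rangle\|^2\le u!\,\|T\|^2$. Here $T$ may have further indices that are not contracted.

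\subsection{Derivative Notation}
We write $\nabla^sF$ for the tensor of all $s$-th partial derivatives. For $g\in\R^d$, let $D_{i,g}=\sum_\alpha g_\alpha\,\partial/\partial X_{i\alpha}$ and $D_gF=(D_{i,g}F)_{i\in[n]}$.

Let $F$ be smooth with polynomially bounded derivatives, and let $\hat F(\nu)$ be its Hermite coefficients. Then
\begin{equation}\label{eq:parseval}
\|F\|_{L^2}^2=\sum_{a\ge0}\frac{\|\E\nabla^aF\|^2}{a!},\qquad
\|\nabla F\|_{L^2}^2=\sum_\nu|\nu|\,\|\hat F(\nu)\|^2\ \ge\ \Var F .
\end{equation}

The following sharpens Lemma 1.6 of \cite{KM22}, where the growth rate is of order $k^3/\eps$. It is proved by the same rotation method in Appendix~\ref{app:prelim}.

\begin{lemma}[Growth of Derivatives]\label{lem:growth}
There is an absolute constant $C_0$ with the following property. Let $\eps\in(0,1/2)$ and $\lambda=k(\log(3k)/\eps)^{C_0}$. For every nonzero polynomial $P$ of degree at most $k$, with probability at least $1-\eps$,
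\[
\|\nabla^tP(X)\|\le\lambda^t|P(X)|\qquad\text{for all }t\ge1 .
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Framework}

It suffices to prove $\Adv(p)=O(\eps)$, since we can then rescale $\eps$ and adjust $C$ and $c$. Set
\[
\Lambda=\lambda/\eps\le k^2\eps^{-O(1)},\qquad \eta=\sqrt\eps/(80R).
\]
We have $2\le kR/\eps\le d^c$. So, by choosing $c$ small, we can make any fixed polynomial in $k,R,1/\eps$ smaller than any fixed positive power of $d$. We do so without further comment.

\paragraph{Cumulants}
For complex $|\omega|\le1/(2R)$, we have $|\E_Ae^{\omega x}-1|\le\sqrt2-1$, and hence $|\log\E_Ae^{\omega x}|\le1$. Moment matching and Cauchy's estimate give
\begin{equation}\label{eq:cumulant}
\E_Ae^{\omega x}=\exp\Big(\frac{\omega^2}2+\sum_{j\ge3}\gamma_j\omega^j\Big),\qquad
|\gamma_j|\le(2R)^j,\qquad \gamma_j=0\ \text{ for }j\le m .
\end{equation}
The number of samples enters through
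\[
\beta=\sum_{j=3}^k100^j|\gamma_j|\sqrt{n\,j!}\;k^{(j-2)/4}d^{-j/4}
\le\sqrt{n/k}\sum_{j=m+1}^k\big(200R\sqrt j\,(k/d)^{1/4}\big)^j .
\]
Each term of the last sum is at most half the preceding one. The hypothesis on $n$ therefore gives $\beta\le\eps^{C_1}$, where $C_1$ is an absolute constant as large as we wish.

For $n=d$, the same estimate with the sum started at $j=3$ gives $\beta\le d^{-1/8}\le\eps^{C_1}$. Since a test may ignore samples, we can assume from now on that
\begin{equation}\label{eq:beta}
n\ge d,\qquad\beta\le\eps^{C_1}.
\end{equation}

\paragraph{Jets}
The \emph{jet} of a polynomial $F$ is $J_F=(\Lambda^{-s}\nabla^sF)_{s\ge0}$. For a nonzero scalar polynomial $P$ of degree at most $k$, put $\phi_P=1/\|J_P\|$. This function is smooth and bounded, because the top derivative of $P$ is a nonzero constant. We always have $|P|\phi_P\le1$, and Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:sign}
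\Pr\big[\,|P(X)|\,\phi_P(X)\ge1-\eps\,\big]\ge1-\eps .
\end{equation}

\paragraph{The Three Steps}
For $g\in\R^d$, define
\[
\cE_g=\exp\Big(\sum_{j=3}^k\gamma_j\sum_{i=1}^nD_{i,g}^j\Big).
\]
On polynomials this is a finite sum. In \eqref{eq:K} below we define a constant-coefficient differential operator $\cK$ with no term of order zero. Let $P=e^{\cK}p$, which is nonzero and has degree at most $k$.

\begin{proposition}[From the Alternative to an Operator]\label{prop:operator}
\[
\Pr\Big[\,|p(Y)-\cE_vp(X)|>\sum_{s\ge1}\eta^{-s}\|D_v^s\cE_vp(X)\|\,\Big]\le2\eps .
\]
\end{proposition}

\begin{proposition}[Cluster Expansion]\label{prop:cluster}
\[
\E_{v,X}\Big[\phi_P\cdot\Big(|\cE_vp-P|+\sum_{s\ge1}\eta^{-s}\|D_v^s\cE_vp\|\Big)\Big]\le\eps .
\]
\end{proposition}

\begin{proposition}[Small Components]\label{prop:small}
$\big|\Pr[P(X)\ge0]-\Pr[p(X)\ge0]\big|=O(\eps)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
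Combine Propositions~\ref{prop:operator} and~\ref{prop:cluster}, Markov's inequality and \eqref{eq:sign}. With probability $1-O(\eps)$,
\[
|p(Y)-P(X)|<\frac1{2\phi_P(X)}\le|P(X)| .
\]
On this event, $p(Y)$ and $P(X)$ have the same sign. Proposition~\ref{prop:small} now gives $\Adv(p)=O(\eps)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:operator}}

The distribution $A$ need not satisfy a Poincar\'e inequality. We use the following substitute.

\begin{lemma}\label{lem:variance}
Every polynomial $F$ on $\R^n$ satisfies $\Var F(\xi)\le\sum_{a\ge1}(22R)^{2a}\,\E\|\nabla^aF(\xi)\|^2$.
\end{lemma}

\begin{proof}
By the Efron--Stein inequality, it suffices to treat $n=1$. The tail condition gives $\E|\xi|^a\le a!R^a$. So for $|y|\le2$,
\[
\big(\E(\xi-y)^{2a}\big)^{1/2}\le(4aR)^a\le a!\,(11R)^a .
\]
Taylor expansion at $y$ and Cauchy--Schwarz give
\[
\Var F(\xi)\le\E\|F(\xi)-F(y)\|^2\le\Big(\sum_{a\ge1}(11R)^a\|F^{(a)}(y)\|\Big)^2\le\frac13\sum_{a\ge1}(22R)^{2a}\|F^{(a)}(y)\|^2 .
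\]
Average over $y\sim A$ conditioned on $|y|\le2$. This event has probability at least $3/4$, because $A$ has mean $0$ and variance $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:operator}]
Condition on $v$ and on $\bar X=X(I-vv^\top)$. Then $z=Xv$ is a standard Gaussian vector independent of $\xi$. For $y\in\R^n$, set
\[
q(y)=p(\bar X+yv^\top),\qquad \tilde q(y)=(\cE_vp)(\bar X+yv^\top),\qquad G(y)=\sum_{s\ge1}\eta^{-s}\|\nabla^s\tilde q(y)\| .
\]
We must show that $\Pr[|q(\xi)-\tilde q(z)|>G(z)]\le2\eps$.

For a polynomial $F$, the mean $\E F(\xi)$ is obtained by substituting $\nabla$ into the moment generating function of $\xi$, applying the result to $F$, and evaluating at $0$. Hence \eqref{eq:cumulant} gives
\[
\mu_s:=\E\nabla^sq(\xi)=\E\nabla^s\tilde q(z)\qquad(s\ge0).
\]
Choose $\theta\ge0$ with $\Pr[G(z)\le\theta]\ge\eps$ and $\Pr[G(z)<\theta]\le\eps$.

Let $\nu_s=\|\nabla^s\tilde q\|_{L^2}$ for $s\ge1$. By \eqref{eq:parseval}, $\E\|\nabla^s\tilde q(z)-\mu_s\|^2\le\nu_{s+1}^2$. So some point of $\{G\le\theta\}$ has $\|\nabla^s\tilde q-\mu_s\|\le\nu_{s+1}/\sqrt\eps$. Therefore
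\[
\nu_s\le\|\mu_s\|+\nu_{s+1}\le\eta^s\theta+2\nu_{s+1}/\sqrt\eps .
\]
Since $\nu_s=0$ for $s>k$, downward induction gives $\|\mu_s\|\le\nu_s\le2\eta^s\theta$ for all $s\ge1$.

Next let $\rho_s^2=\E\|\nabla^sq(\xi)\|^2$. Lemma~\ref{lem:variance} gives
\[
\rho_s^2\le\|\mu_s\|^2+\sum_{a\ge1}(22R)^{2a}\rho_{s+a}^2 .
\]
We have $\sum_{a\ge1}(22R\eta)^{2a}\le0.08\eps$. So downward induction gives $\rho_s\le3\eta^s\theta$ for $s\ge1$, and one more use of Lemma~\ref{lem:variance} gives $\Var q(\xi)\le0.72\,\eps\theta^2$. Also $\Var\tilde q(z)\le\nu_1^2\le4\eta^2\theta^2$.

The variables $q(\xi)$ and $\tilde q(z)$ are independent and have the same mean. Hence $\E(q(\xi)-\tilde q(z))^2\le\eps\theta^2$, and $\Pr[|q(\xi)-\tilde q(z)|>\theta]\le\eps$. Finally, $\theta\le G(z)$ except with probability at most $\eps$.
\end{proof}

\subsection{A Divergence Inequality}

In this subsection, $P$ can be any nonzero scalar polynomial. Write $\phi=\phi_P$, and define a Hilbert norm on polynomials by
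\[
\|F\|_P=\|\phi\,J_F\|_{L^2}.
\]
Shifting the index in the jet gives $\|\nabla^aJ_F\|\le\Lambda^a\|J_F\|$ at every point. In particular,
\begin{equation}\label{eq:basic}
\|P\|_P=1,\qquad\|\nabla F\|_P\le\Lambda\|F\|_P .
\end{equation}
We also need a bound on the derivatives of the weight:
\begin{equation}\label{eq:weight}
\|\nabla^a\phi\|\le2\,a!\,(5\Lambda)^a\phi\qquad(a\ge0).
\end{equation}
To prove it, put $\psi=\|J_P\|^2$. The Leibniz rule gives $\|\nabla^a\psi\|\le(2\Lambda)^a\psi$. Expand $\phi=\psi^{-1/2}$ around a point by the binomial series. The norm is multiplicative on tensor products and does not increase under symmetrization. So the series $\sum_a\|\nabla^a\phi\|\,y^a/a!$ is dominated, coefficient by coefficient, by $\phi\cdot(2-e^{2\Lambda y})^{-1/2}$. At $y=1/(5\Lambda)$ this is less than $2\phi$, which proves \eqref{eq:weight}.

\begin{lemma}[Divergence Inequality]\label{lem:div}
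Split the entries of $X$ into $b$ blocks, either its rows ($b=n$) or its columns ($b=d$). Let $\nabla_i$ be the gradient in block $i$. For every polynomial $F=(F_1,\dots,F_b)$ and every $j\ge1$,
\[
\Big\|\sum_{i=1}^b\nabla_i^jF_i\Big\|_P\le\Big(\sqrt{b\,j!}+(Cj\Lambda)^{j+1}\Big)\|F\|_P .
\]
\end{lemma}

\begin{proof}
We first prove an unweighted inequality. For smooth $G=(G_1,\dots,G_b)$ with polynomially bounded derivatives,
\begin{equation}\label{eq:unweighted}
\Big\|\sum_i\nabla_i^jG_i\Big\|_{L^2}\le\sqrt{b\,j!}\,\|G\|_{L^2}+\|\nabla^{j+1}G\|_{L^2}.
\end{equation}
Put $f_i=\nabla_i^jG_i$, and let $\E_i$ average over block $i$. By \eqref{eq:parseval} in that block, $\|\E_if_i\|_{L^2}\le\sqrt{j!}\,\|G_i\|_{L^2}$. By Cauchy--Schwarz, $\sum_i\E_if_i$ is bounded by the first term of \eqref{eq:unweighted}.

The $\nu$-th Hermite coefficient of $\sum_i(f_i-\E_if_i)$ is the sum of $\hat f_i(\nu)$ over the blocks $i$ in which $\nu$ is nonzero. There are at most $|\nu|$ such blocks. Hence
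\[
\Big\|\sum_i(f_i-\E_if_i)\Big\|_{L^2}^2\le\sum_\nu|\nu|\sum_i\|\hat f_i(\nu)\|^2=\sum_i\|\nabla f_i\|_{L^2}^2\le\|\nabla^{j+1}G\|_{L^2}^2 .
\]
This proves \eqref{eq:unweighted}.

Now take $G_i=\phi J_{F_i}$, so that $\|G\|_{L^2}=\|F\|_P$. The Leibniz rule and \eqref{eq:weight} give, pointwise,
\[
\|\nabla^{j+1}G\|\le\sum_{a=0}^{j+1}\binom{j+1}a\|\nabla^a\phi\|\,\|\nabla^{j+1-a}J_F\|\le(Cj\Lambda)^{j+1}\phi\|J_F\| .
\]
For $a\ge1$ we have $\sum_i\|\nabla_i^a\phi\|^2\le\|\nabla^a\phi\|^2$. So the Leibniz rule and Cauchy--Schwarz over $i$ also give
\[
\Big\|\sum_i\nabla_i^jG_i-\phi\sum_i\nabla_i^jJ_{F_i}\Big\|\le\sum_{a=1}^j\binom ja\|\nabla^a\phi\|\,\|\nabla^{j-a}J_F\|\le(Cj\Lambda)^{j}\phi\|J_F\| .
\]
Derivatives commute, so $\sum_i\nabla_i^jJ_{F_i}$ is the jet of $\sum_i\nabla_i^jF_i$. The lemma follows from \eqref{eq:unweighted}.
\end{proof}

We use two cases of the lemma.
\begin{itemize}
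\item For columns and one derivative, the factor is at most $2\sqrt d$.
\item For rows and $j-1$ derivatives, where $3\le j\le k$, the factor is at most $B_j:=\sqrt{n\,j!}+(Ck\Lambda)^j$.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:cluster}}

\subsubsection{Diagrams}

\begin{definition}
A \emph{diagram} $\Gamma$ is a set of labelled vertices together with a partial matching $M$ of their legs. Each vertex has a type $j\in\{1\}\cup\{3,\dots,k\}$ and carries $j$ labelled legs. The pairs of $M$ are the edges of a multigraph on the vertices, with loops allowed.

A connected diagram is \emph{closed} if all its legs are matched and no vertex has type $1$. It is \emph{small} if it is closed and has at most $36$ legs.
\end{definition}

A diagram defines a differential operator $\partial_\Gamma$ as follows. Give each vertex an index $i\in[n]$ and each leg an index $\alpha\in[d]$, with equal indices on matched legs. For each leg, apply $\partial/\partial X_{i\alpha}$, where $i$ is the index of its vertex. Sum over the indices of the matched pairs and of the vertices of type at least $3$. The other indices remain free, so $\partial_\Gamma F$ is tensor-valued.

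Let $\gamma_\Gamma$ be the product of $\gamma_j$ over the vertices of type $j\ge3$. We can now define
\begin{equation}\label{eq:K}
\cK=\sum_{\ell\ge1}\frac1{\ell!}\sum_{\Gamma\text{ small, on vertex set }[\ell]}\gamma_\Gamma\,d^{-|M|}\,\partial_\Gamma .
\end{equation}

Let $g\sim\cN(0,I_d/d)$. Expand the exponential in $\cE_g$, and write each monomial in $g$ as a sum of Wick products. This gives
\begin{equation}\label{eq:expansion}
D_g^s\cE_gp=\sum_{\ell\ge0}\frac1{\ell!}\sum_\Gamma\gamma_\Gamma\,d^{-|M|}\big\langle\partial_\Gamma p,\ \wick{g^{\otimes u}}\big\rangle .
\end{equation}
Here $\Gamma$ has $s$ labelled vertices of type $1$ and $\ell$ labelled vertices of other types, and $u$ is its number of unmatched legs. Diagrams with more than $k$ legs contribute zero.

Small components are scalar operators, and all the operators commute. By the exponential formula, summing over the small components produces the factor $e^{\cK}$. Hence \eqref{eq:expansion} remains true if, on the right, we replace $p$ by $P=e^{\cK}p$ and sum only over diagrams with no small component. The empty diagram contributes $P$, when $s=0$.

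\subsubsection{Summing over Connected Diagrams}

A \emph{frame} is a set of labelled vertices with types, together with the set $U$ of legs that are to remain unmatched.

\begin{lemma}[Tree Bound]\label{lem:tree}
Consider a frame with $\ell$ vertices of types $j_1,\dots,j_\ell$, with $t\le k$ legs and $|U|=u$. Let $\cD$ be the sum of $\partial_\Gamma$ over all connected diagrams with this frame. For every polynomial $F$,
\[
\|\cD F\|_P\le\Lambda\,8^t\,t^\ell\,d^{(t-u)/4}\prod_{a:\,j_a\ge3}\big(B_{j_a}t^{(j_a-2)/4}\big)\cdot\|F\|_P .
\]
\end{lemma}

\begin{proof}
For each connected matching $M$, choose a spanning tree $\tau(M)\subseteq M$, and root it at the first vertex. A tree is determined by choosing, for each other vertex, one of its legs and the leg of its parent matched to it. So there are at most $t^{\ell-1}\prod_aj_a\le2^tt^\ell$ trees.

Fix a tree $\tau$, and let $\partial_\tau$ be the operator of the diagram with matching $\tau$. We build $\partial_\tau F$ one vertex at a time, with parents before children.
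\begin{enumerate}
\item For the first leg of the root, apply $\nabla$. By \eqref{eq:basic}, this costs $\Lambda$. It creates a free row index and a free column index.
\item For any other vertex, start with the leg that joins it to its parent. The parent's leg has a free column index $\alpha$. Differentiate in column $\alpha$ and sum over $\alpha$. By Lemma~\ref{lem:div}, this costs $2\sqrt d$. It creates a free row index.
\item In either case, suppose that the vertex has type $j\ge3$, and let $i$ be its row index. Apply the remaining $j-1$ derivatives in row $i$ and sum over $i$. By Lemma~\ref{lem:div}, this costs $B_j$. It creates $j-1$ free column indices.
\end{enumerate}
Therefore
\[
\|\partial_\tau F\|_P\le\Lambda\,(2\sqrt d)^{\ell-1}\prod_{a:\,j_a\ge3}B_{j_a}\cdot\|F\|_P .
\]

There remain $h=t-u-2(\ell-1)$ legs to be matched. The sum of $\partial_\Gamma F$ over the matchings with $\tau(M)=\tau$ is a contraction of $\partial_\tau F$ with a constant tensor on these legs. That tensor is a sum of distinct matching tensors. Its entries are thus nonnegative and at most those of $\E Z^{\otimes h}$. By \eqref{eq:moment}, its norm is at most $(td)^{h/4}$.

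Multiply the three bounds. The power of $d$ is $(\ell-1)/2+h/4=(t-u)/4$. Also $2^{\ell-1}\le2^t$, and
\[
t^{h/4}\le t^{1/2}\prod_at^{(j_a-2)/4}\le2^t\prod_{a:\,j_a\ge3}t^{(j_a-2)/4}.\qedhere
\]
\end{proof}

\subsubsection{Putting Everything Together}

Let $\Delta_0(g)=\cE_gp-P$, and let $\Delta_s(g)=D_g^s\cE_gp$ for $s\ge1$. Each $\Delta_s$ is a sum over nonempty diagrams with no small component, applied to $P$. Group these diagrams by their types, their partition into components and their set of unmatched legs. Within a group, the sum of the operators is a composition of operators $\cD$ from Lemma~\ref{lem:tree}, one for each component.

Taking the $L^2$ norm in $g$ costs $\sqrt{u!/d^u}\le(k/d)^{u/2}$, which is multiplicative over components. So is $d^{-|M|}$. For $s\le k$ we have $\eta^{-s}\le(k/\eta)^s/s!$, so we can give each vertex of type $1$ the coefficient $k/\eta$ and treat it like the other labelled vertices. The triangle inequality, $\|P\|_P=1$ and the exponential formula give
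\begin{equation}\label{eq:W}
\sum_{s\ge0}\eta^{-s}\big(\E_g\|\Delta_s(g)\|_P^2\big)^{1/2}\le e^W-1,
\end{equation}
where
\[
W=\Lambda\sum_{\ell\ge1}\ \sum_{j_1,\dots,j_\ell,\,U}\frac{8^t\,t^\ell}{\ell!}\;d^{-t/4}\Big(\frac{k^2}d\Big)^{u/4}\prod_{a:\,j_a=1}\frac k\eta\ \prod_{a:\,j_a\ge3}|\gamma_{j_a}|B_{j_a}t^{(j_a-2)/4}.
\]
The inner sum runs over the frames on $[\ell]$ with $t\le k$ legs, except those that have no vertex of type $1$, $U=\emptyset$ and $t\le36$.

To estimate $W$, put
\[
w_1=\frac{100k}{\eta\,d^{1/4}},\qquad w_j=100^j|\gamma_j|B_j\,k^{(j-2)/4}d^{-j/4}\quad(3\le j\le k),\qquad w=\sum_{j=3}^kw_j .
\]
Then $w_1\le d^{-1/5}$ and, by \eqref{eq:cumulant},
\[
w\le\beta+\sum_{j\ge3}\big(CRk^{5/4}\Lambda d^{-1/4}\big)^j\le\beta+d^{-1/2}.
\]
In particular, $w_1+w\le1/2$.

We have $t^\ell/\ell!\le e^t$, there are at most $2^t$ sets $U$, and $16e<50$. So the frames with given types contribute at most $\Lambda2^{-t}\prod_aw_{j_a}$. When no type equals $1$, each frame gains a further factor.
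\begin{itemize}
\item If $U\ne\emptyset$, it gains $(k^2/d)^{1/4}\le w_1$.
\item If $U=\emptyset$, then $36<t\le k$. Since $(j-2)/4\ge j/12$ for $j\ge3$, it gains
\[
\prod_a(t/k)^{(j_a-2)/4}\le(t/k)^{t/12}\le(t/k)^3\le4\cdot2^tk^{-3}.
\]
\end{itemize}
Summing over the types gives
\begin{equation}\label{eq:Wbound}
W\le\Lambda\sum_{\ell\ge1}\Big(\ell\,w_1(w_1+w)^{\ell-1}+(w_1+4k^{-3})\,w^\ell\Big)=O\big(\Lambda d^{-1/5}+\Lambda k^{-3}\beta\big).
\end{equation}

It remains to pass from $g$ to the unit vector $v$. Write $g=\varrho v$, where $\varrho=\|g\|$ is independent of $v$. The density of $\varrho$ is $\Omega(\sqrt d)$ on the interval $[1,1+d^{-1/2}]$. For fixed $v$, the map $\varrho\mapsto\Delta_s(\varrho v)$ is a polynomial of degree at most $k$ with values in a Hilbert space. By expansion in Legendre polynomials, its squared norm at any point of an interval is at most $(k+1)^2$ times its mean squared norm on that interval. Therefore
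\[
\E_{v,X}\big[\phi_P\|\Delta_s(v)\|\big]\le\big(\E_v\|\Delta_s(v)\|_P^2\big)^{1/2}\le Ck\,\big(\E_g\|\Delta_s(g)\|_P^2\big)^{1/2}.
\]
By \eqref{eq:W}, the expectation in Proposition~\ref{prop:cluster} is at most $Ck(e^W-1)$. Recall that $\Lambda\le k^2\eps^{-O(1)}$. By \eqref{eq:beta} and \eqref{eq:Wbound}, this is at most $\eps$ once $C_1$ is large and $c$ is small. \qed

\subsection{Proof of Proposition~\ref{prop:small}}

Write $\cK=\sum_\Gamma\langle T_\Gamma,\nabla^{t}\rangle$. The sum has $O(1)$ terms, and $T_\Gamma$ has one index in $[n]\times[d]$ for each of the $t\le36$ legs of $\Gamma$. If $\Gamma$ has $\ell$ vertices, then $T_\Gamma$ has $n^\ell d^{t/2}$ entries equal to $\gamma_\Gamma d^{-t/2}/\ell!$, and its other entries are zero. Hence
\[
\|T_\Gamma\|\le\prod_a|\gamma_{j_a}|\sqrt n\,d^{-j_a/4}\le\beta^\ell\le\beta .
\]
By \eqref{eq:parseval}, every smooth $f$ with bounded derivatives and $|f|\le1$ satisfies
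\begin{equation}\label{eq:Kmean}
|\E\,\cK f|=O(\beta).
\end{equation}

\begin{lemma}[Approximate Product Rule]\label{lem:product}
For smooth $F,G$ with values in the same Euclidean space, pointwise,
\[
\big|\cK\langle F,G\rangle-\langle\cK F,G\rangle-\langle F,\cK G\rangle\big|\le O(d^{-1/2})\sum_{a,b\ge1,\ a+b\le36}\|\nabla^aF\|\,\|\nabla^bG\| .
\]
\end{lemma}

\begin{proof}
Fix $\Gamma$. By the Leibniz rule, each error term corresponds to a split of the legs into two nonempty sets, one acting on $F$ and the other on $G$. View $T_\Gamma$ as a matrix according to this split.

Since $\Gamma$ is connected, some vertex or some matched pair has legs on both sides. At a nonzero entry, the index of that vertex or pair is determined by the row of the matrix, and also by the column. So the matrix is block diagonal, with $n$ or $d$ blocks of equal Frobenius norm. As $n\ge d$, its operator norm is at most $\|T_\Gamma\|/\sqrt d\le d^{-1/2}$. Apply this bound to each coordinate of $F$ and $G$, and then use Cauchy--Schwarz.
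\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For $\theta\in[0,1]$, let $p_\theta=e^{\theta\cK}p$. Put $J=J_{p_\theta}$, $\psi=\|J\|^2$ and $\phi=\psi^{-1/2}$, and let a dot denote $\partial/\partial\theta$. Then $\dot p_\theta=\cK p_\theta$ and $\dot J=\cK J$.

For $a\le36$, the $a$-th derivatives of $J$, $p_\theta$, $\psi$, $\phi$ and $\phi^2$ are $O(\Lambda^a)$ times $\phi^{-1}$, $\phi^{-1}$, $\psi$, $\phi$ and $\phi^2$, respectively. This follows from \eqref{eq:weight} and its proof. Put $\delta=\Lambda^{36}d^{-1/2}\le\eps$. Lemma~\ref{lem:product} gives
\begin{align*}
\cK\psi&=2\langle J,\cK J\rangle+O(\delta\psi)=\dot\psi+O(\delta\psi),\\
\cK(\phi^2)&=2\phi\,\cK\phi+O(\delta\phi^2),\\
0=\cK(\phi^2\psi)&=\psi\,\cK(\phi^2)+\phi^2\,\cK\psi+O(\delta).
\end{align*}
Together these show that $\cK\phi=-\frac12\phi^3\dot\psi+O(\delta\phi)=\dot\phi+O(\delta\phi)$. One more use of the lemma gives
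\[
\cK(p_\theta\phi)=\dot p_\theta\,\phi+p_\theta\,\dot\phi+O(\delta)=\frac{\partial}{\partial\theta}(p_\theta\phi)+O(\delta).
\]
The function $p_\theta\phi$ is bounded by $1$ in absolute value, and its derivatives are bounded uniformly in $\theta$. Take expectations, apply \eqref{eq:Kmean} and integrate over $\theta$. We obtain
\[
\big|\E[P\phi_P]-\E[p\,\phi_p]\big|=O(\beta+\delta)=O(\eps).
\]
By \eqref{eq:sign}, $\E[P\phi_P]$ is within $2\eps$ of $2\Pr[P(X)\ge0]-1$. The same holds for $p$, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Let $\lambda$ be as in Lemma~\ref{lem:growth}, and set $\kappa=\eps\sqrt{d/k}/\lambda^2$. We show that for every $0<\sigma\le\eps^2\kappa$,
\begin{equation}\label{eq:general}
\Adv(p)\le9\eps+T,\qquad T:=\TV\big((A*\cN(0,\sigma))^{\otimes n},\ \cN(0,1+\sigma)^{\otimes n}\big).
\end{equation}
Rescaling $\eps$ then gives the first claim of the theorem.

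\subsection{Estimating the Derivatives from Noisy Data}

Condition on $v$ and $\bar X=X(I-vv^\top)$. As before, put $z=Xv$ and $q(y)=p(\bar X+yv^\top)$. With $\Delta$ the Laplacian on $\R^n$, define
\[
S(y)=\big(\kappa^{t/2}\nabla^tq(y)\big)_{t\ge0},\qquad\hat S=e^{-\sigma\Delta/2}S .
\]
Shifting the index gives $\|\nabla^aS\|^2\le\kappa^{-a}\|S\|^2$.

Fix $y$, and let $\zeta\sim\cN(0,I_n)$. The $a$-th derivative of $\zeta\mapsto\hat S(y+\sqrt\sigma\zeta)$ has mean $\sigma^{a/2}\nabla^aS(y)$. By \eqref{eq:parseval},
\[
\E\|\hat S(y+\sqrt\sigma\zeta)-S(y)\|^2=\sum_{a\ge1}\frac{\sigma^a}{a!}\|\nabla^aS(y)\|^2\le2\eps^2\|S(y)\|^2 .
\]
A related concentration estimate for derivatives is used in \cite{KM22}.

For a vector $V=(V_0,V_1,\dots)$, let $\Psi(V)=\max(V_0,0)/\|V\|\in[0,1]$, with $\Psi(0)=0$. For $V\ne0$ we have $|\Psi(V)-\Psi(V')|\le2\|V-V'\|/\|V\|$. Hence, for every $y$,
\[
\big|\E\,\Psi(\hat S(y+\sqrt\sigma\zeta))-\Psi(S(y))\big|\le3\eps .
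\]
This is also true if $S(y)=0$, because then $q$ vanishes identically.

Apply this with $y=\xi$ and with $y=z$. The laws of $\xi+\sqrt\sigma\zeta$ and $z+\sqrt\sigma\zeta$ are at total variation distance $T$. Averaging over $v$ and $\bar X$ gives
\begin{equation}\label{eq:onesided}
\Pr[p(Y)>0]\ge\E\,\Psi(S(\xi))\ge\E\,\Psi(S(z))-6\eps-T .
\end{equation}

\subsection{Recovering the Sign under the Null}

For $t\le k$, we have $\|\E v^{\otimes2t}\|^2=\E v_1^{2t}\le(2t-1)!!/d^t\le(k/d)^t$. As in \cite{DKLP25}, Cauchy--Schwarz then gives, for each fixed $X$,
\[
\E_v\|D_v^tp(X)\|^2\le(k/d)^{t/2}\|\nabla^tp(X)\|^2 .
\]
If $X$ satisfies the conclusion of Lemma~\ref{lem:growth} for $p$, it follows that
\[
\E_v\Big[1-\frac{|p(X)|}{\|S(z)\|}\Big]\le\sum_{t\ge1}\frac{\kappa^t\,\E_v\|D_v^tp(X)\|^2}{p(X)^2}\le\sum_{t\ge1}\eps^t\le2\eps .
\]
Therefore $\E\,\Psi(S(z))\ge\Pr[p(X)>0]-3\eps$. With \eqref{eq:onesided}, this yields
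\[
\Pr[p(Y)>0]\ge\Pr[p(X)>0]-9\eps-T .
\]
The same holds for $-p$, and $\Pr[p(X)=0]=0$. This proves \eqref{eq:general}.

\subsection{The Two Special Cases}

For (a), let $\varphi$ be the density of $\cN(0,\sigma)$. Its $m$-th derivative is $\varphi$ times a Hermite polynomial, so $\|\varphi^{(m)}\|_{L^1(\R)}\le\sqrt{m!}\,\sigma^{-m/2}$. Expand $\varphi(y-x)$ in $x$ to order $m-1$, with the integral form of the remainder. The polynomial part has the same mean for $x\sim A$ and for $x\sim\cN(0,1)$. Under either law, the mean of the remainder has $L^1(\R)$ norm at most
\[
\frac{(m-1)!!}{m!}\sqrt{m!}\;\sigma^{-m/2}\le\sigma^{-m/2}.
\]
So the total variation distance for one sample is at most $\sigma^{-m/2}$, and $T\le n\sigma^{-m/2}$.

For (b), we may assume that $\chi^2(A)<\infty$. Write the likelihood ratio of $A$ as $1+\sum_{j>m}a_jH_j$ in the orthonormal Hermite basis. Adding the noise and rescaling multiplies $a_j$ by $(1+\sigma)^{-j/2}$. So the chi-square divergence for one sample is at most $\sigma^{-(m+1)}\chi^2(A)$. This also bounds the Kullback--Leibler divergence, which is additive over samples. Pinsker's inequality completes the proof. \qed

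\appendix

\section{Additional Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $L=\log3k$ and $q=1-1/(2L)\in[1/2,1)$, so that $k^{1-q}=O(1)$. Let $X'$ be an independent copy of $X$.

Take a nonzero scalar polynomial $f$ of degree at most $k$. Almost surely,
\[
T(\theta):=f(X\cos\theta+X'\sin\theta)=e^{-ik\theta}Q(e^{i\theta})
\]
for a nonzero polynomial $Q$ of degree at most $2k$. Thus $|T'/T|\le k+\sum_\zeta|e^{i\theta}-\zeta|^{-1}$, where $\zeta$ runs over the roots of $Q$. The average of $|e^{i\theta}-\zeta|^{-q}$ over $\theta$ is $O(1/(1-q))$, uniformly in $\zeta$. Subadditivity of $x\mapsto x^q$ and rotation invariance of $(X,X')$ give
\[
\E\,\big|\langle\nabla f(X),X'\rangle/f(X)\big|^q=O(kL)=O(k^qL).
\]

For a nonzero vector-valued $F$ of degree at most $k$, apply this to $f=\langle G,F\rangle$, where $G$ is an independent standard Gaussian vector. Fix $X$. The form $\langle\nabla f(X),X'\rangle$ is bilinear in $(G,X')$. Its second moment is $\|\nabla F(X)\|^2$, and its fourth moment is at most $9\|\nabla F(X)\|^4$. By the Paley--Zygmund inequality, its absolute value is at least $\|\nabla F(X)\|/2$ with probability at least $1/16$. By Chebyshev's inequality, $|f(X)|\le6\|F(X)\|$ except with probability $1/36$. Since $1/16>1/36$, we conclude that
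\[
\E\big(\|\nabla F(X)\|/\|F(X)\|\big)^q=O(k^qL).
\]

Now let $Z_t=\max\{1,\ \|\nabla^tP(X)\|/(k\|\nabla^{t-1}P(X)\|)\}$ for $t\le\deg P$, and let $Z_t=1$ for larger $t$. Then $\E Z_t^q=O(L)$. By the AM--GM inequality, $G_s=(Z_1\cdots Z_s)^{1/s}$ also satisfies $\E G_s^q=O(L)$.

There are $O(L)$ powers of two $s\le2k$. With probability at least $1-\eps$, all of them satisfy $G_s\le x:=(CL^2/\eps)^2$. Given $t\le k$, choose such an $s$ with $t\le s<2t$. Then
\[
\|\nabla^tP(X)\|\le k^tG_s^s\,|P(X)|\le(kx^2)^t|P(X)| .\qedhere
\]
\end{proof}

\section{Optimality of the Sample Lower Bound in Theorem~\ref{thm:main}}

The test below is the natural $U$-statistic suggested by the low-degree likelihood ratio \cite{KWB19,DH24}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $r=m+1$. Let $\ell$ be the largest even integer with $r\ell\le k$, and let $K=r\ell\in[k/2,k]$. With $H_j$ the orthonormal Hermite polynomials, set
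\[
a=\E_AH_r\ne0,\qquad B=\max_{0\le j\le r}\E_AH_j^2\ge1 .
\]
Let $\mathbf H(x)=\wick{x^{\otimes r}}/\sqrt{r!}$. For a null sample, $\mathbf H$ has mean zero and covariance at most $I$.

For an alternative sample and fixed $v$, it has mean $av^{\otimes r}$ and covariance at most $BI$. To see the covariance bound, write $\langle T,\mathbf H(x)\rangle=\sum_{j\le r}H_j(\langle v,x\rangle)f_j$. Here $f_j$ is a Gaussian chaos of order $r-j$ in the part of $x$ orthogonal to $v$. The $f_j$ are orthogonal, and $\sum_j\E f_j^2\le\|T\|^2$.

For samples $x_1,\dots,x_n$, define the degree-$K$ polynomial
\[
f=\sum_{S\subseteq[n],\,|S|=\ell}\Big\langle\E Z^{\otimes K},\ \bigotimes_{i\in S}\mathbf H(x_i)\Big\rangle .
\]
Its null mean is zero. Its alternative mean is $\mu=\binom n\ell a^\ell(K-1)!!>0$ for every $v$. Let $V_s=\E[\langle Z,v\rangle^{K-rs}Z^{\otimes rs}]$. For fixed $v$, the Hoeffding decomposition gives
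\begin{equation}\label{eq:hoeffding}
\frac{\Var f}{\mu^2}\le\sum_{s=1}^\ell\frac{\binom\ell s^2}{\binom ns}\Big(\frac B{a^2}\Big)^s\frac{\|V_s\|^2}{((K-1)!!)^2}.
\end{equation}
The null variance, divided by $\mu^2$, is at most the term $s=\ell$ of this sum.

Split each factor $Z$ in $V_s$ into its parts parallel and orthogonal to $v$. This gives $2^{rs}$ terms. A term with $h$ orthogonal factors vanishes for odd $h$. For even $h$, by \eqref{eq:moment}, its norm is at most $(K-h-1)!!\,(hd)^{h/4}$.

The product of the largest $h/2$ factors of $(K-1)!!$ is at least $((K-1)!!)^{h/K}\ge(K/6)^{h/2}$. Since $h\le rs$ and $K^2\le d$,
\[
\frac{\|V_s\|^2}{((K-1)!!)^2}\le4^{rs}\Big(\frac{36\,rs\,d}{K^2}\Big)^{rs/2}\le\Big(\frac{576\,d}K\Big)^{rs/2}\Big(\frac s\ell\Big)^s .
\]
Also $\binom\ell s^2/\binom ns\le(e\ell/s)^s(\ell/n)^s$. So \eqref{eq:hoeffding} is at most $\sum_{s\ge1}y^s$, where
\[
y=\frac{eB\ell}{a^2n}\Big(\frac{576\,d}K\Big)^{r/2}.
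\]
If $C_A$ is large enough, then $n\ge\ell$ and $y\le1/100$. By Chebyshev's inequality, the test given by $p=f-\mu/2$ errs with probability less than $0.05$ under each hypothesis.
\end{proof}

\begin{thebibliography}{WLH+26}

\bibitem[BBH+21]{BBH21} M.~Brennan, G.~Bresler, S.~B. Hopkins, J.~Li and T.~Schramm. Statistical query algorithms and low-degree tests are almost equivalent. COLT 2021.

\bibitem[DH24]{DH24} R.~Dudeja and D.~Hsu. Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. \emph{Annals of Statistics}, 2024.

\bibitem[DKLP25]{DKLP25} I.~Diakonikolas, D.~M. Kane, S.~Liu and T.~Pittas. PTF testing lower bounds for non-Gaussian component analysis. FOCS 2025. arXiv:2511.19398.

\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~M. Kane and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.

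\bibitem[HKK+26]{HKK26} J.-T. Hsieh, D.~M. Kane, P.~K. Kothari, J.~Li, S.~Mohanty and S.~Tiegel. Rigorous implications of the low-degree heuristic. arXiv:2601.05850, 2026.

\bibitem[Hop18]{Hop18} S.~B. Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.

\bibitem[Jan97]{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Kan11]{Kan11} D.~M. Kane. A small PRG for polynomial threshold functions of Gaussians. FOCS 2011. arXiv:1104.1209.

\bibitem[KM22]{KM22} Z.~Kelley and R.~Meka. Random restrictions and PRGs for PTFs in Gaussian space. CCC 2022. arXiv:2103.14134.

\bibitem[KWB19]{KWB19} D.~Kunisky, A.~S. Wein and A.~S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

\bibitem[Pen67]{Pen67} O.~Penrose. Convergence of fugacity expansions for classical systems. In \emph{Statistical Mechanics: Foundations and Applications}, Benjamin, 1967.

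\bibitem[WEM19]{WEM19} A.~S. Wein, A.~El Alaoui and C.~Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.

\bibitem[WLH+26]{Wan26} M.~Wan, D.~Liu, Y.~Hu, Y.~Huang, L.~Xu, J.~Cai, X.~Huang, Y.~Li, J.~Han and X.~Wu. Untruncated mollification and explicit PTF lower bounds for non-Gaussian component analysis. arXiv:2612.01527, 2026.

\bibitem[Yu26]{Yu26} X.~Yu. Analysis of polynomial threshold functions on random regular graphs: computational complexity of detecting noisy random lifts. arXiv:2608.28539, 2026.

\end{thebibliography}

\end{document}
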